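\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem*{notation}{Conventions and Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
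\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title{Affine Pavings of Equivariant Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an affine paving of the Hilbert scheme of $\Gamma$-invariant finite subschemes of $\C^2$, for every finite group $\Gamma\subset\GL_2(\C)$. This settles type $E$, which was left open by Gyenge--N\'emethi--Szendr\H{o}i. As a consequence, all level one quiver varieties of affine type and all projective crepant resolutions of symmetric powers of Kleinian singularities are paved. The proof adapts Zhou's use of generating extensions in global dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An affine paving of a complex variety is a partition into pieces $X_1,\dots,X_r$, each isomorphic to an affine space, such that every union $X_1\cup\dots\cup X_i$ is closed. The closures of the pieces then give a basis of the Chow groups and of the integral Borel--Moore homology, see \cite[\S1]{DLP}.

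Ellingsrud and Str{\o}mme \cite{ES} paved the Hilbert scheme $\Hilb^n(\C^2)$ by means of a torus action with finitely many fixed points. We study the fixed locus $\Hilb^n(\C^2)^\Gamma$ of a finite group $\Gamma\subset\GL_2(\C)$. For abelian $\Gamma$ their argument still applies. For nonabelian $\Gamma$ only the scalars commute with $\Gamma$, and their fixed points are far from isolated.

When $\Gamma\subset\SL_2(\C)$, the components of $\Hilb^n(\C^2)^\Gamma$ are the level one quiver varieties of affine type. Nakajima \cite[\S7]{N01} proved that they have the homological properties of a paved variety, without constructing cells. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} decomposed them into affine spaces in types $A$ and $D$. Their method rests on the combinatorics of Young walls and does not cover type $E$, which to our knowledge has remained open (see Table \ref{table}). We treat all finite groups.

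\begin{theorem}\label{thm:intro}\
\begin{enumerate}[(1)]
\item For every finite group $\Gamma\subset\GL_2(\C)$, the variety $\Hilb^n(\C^2)^\Gamma$ and all fibres of its Hilbert--Chow morphism have affine pavings.
\item Let $Q$ be an affine quiver, and let the framing $\mathbf w$ be supported on the extending vertices. For every $\mathbf v$ and every generic stability parameter $\theta$, the quiver variety $\fM_\theta(\mathbf v,\mathbf w)$ and its core have affine pavings.
\item For every finite group $\Gamma\subset\SL_2(\C)$, every projective crepant resolution of $\Sym^n(\C^2/\Gamma)$ has an affine paving, and so do all its fibres.
\end{enumerate}
\end{theorem}

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
image of $\Gamma$ in $\mathrm{PGL}_2$ & type & $\Gamma\subset\SL_2$ & $\Gamma\not\subset\SL_2$\\ \hline
cyclic & $\tilde A$ & \multicolumn{2}{c|}{torus action, as in \cite{ES}}\\ \hline
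dihedral & $\tilde D$ & \cite{GNS} & Proposition \ref{prop:easy}\\ \hline
tetrahedral, octahedral & $\tilde E_6,\tilde E_7$ & \multicolumn{2}{c|}{Proposition \ref{prop:easy}}\\ \hline
icosahedral & $\tilde E_8$ & \multicolumn{2}{c|}{Theorem \ref{thm:ico}}\\ \hline
\end{tabular}
\vspace{1mm}
\caption{Where the cells are constructed.}\label{table}
\end{table}

Our method comes from quiver Grassmannians. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} showed that a short exact sequence which generates its $\Ext^1$-group cuts the Grassmannian of the middle term into affine bundles. Zhou \cite{Zhou} carried this over to certain algebras of global dimension two. His key point is that a submodule $W$ of a module of projective dimension one still satisfies $\Ext^2(W,-)=0$. We apply this idea to $R=\C[s,t]$ and the sequence
$$0\longrightarrow fR\longrightarrow R\longrightarrow R/fR\longrightarrow 0,$$
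where $f$ is the equation of one $\Gamma$-orbit of lines. It turns an ideal of $R$ into a flag of ideals of $R/fR$. For a single line this is the classical stratification of ideals by partitions \cite{Iar,ES}. The dual vanishing used in \cite{Zhou} is not available here, and we determine the flags that occur by duality on the curve $f=0$ instead.

Section \ref{sec:prelim} collects homological facts and introduces lattices on this curve. Section \ref{sec:main} proves the reduction to flags. In Section \ref{sec:hilb} we deduce Theorem \ref{thm:intro}(1), apart from the icosahedral case. There some strata are not paved and must be glued to their neighbours, which is done in Section \ref{sec:ico}. Section \ref{sec:quiver} contains parts (2) and (3), and explains why other framings are not covered.

\begin{notation}
All varieties are complex and carry the reduced structure. We fix a two-dimensional vector space $V$ and put $R=\Sym V$ and $\C^2=\Spec R$. An \emph{affine bundle} is a torsor under a vector bundle. By the Quillen--Suslin theorem, an affine bundle over an affine space is an affine space. Hence affine pavings lift along affine bundles.
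\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant modules}
Let $\Gamma\subset\GL(V)$ be finite, and put $G=\Gamma\cdot\C^*$. The $G$-stable ideals of $R$ are the homogeneous $\Gamma$-stable ones. Those of finite colength form
$$H:=\bigsqcup_n\Hilb^n(\C^2)^G .$$
Whenever we work with $H$, we replace $\Gamma$ by $G\cap\SL(V)$. This does not change $G$. So $\Gamma$ is cyclic, or binary dihedral, tetrahedral, octahedral or icosahedral.

A \emph{module} is a finitely generated $G$-equivariant $R$-module. The scalars grade it, with $V$ in degree one. We write $v=(\rho,e)$ for the irreducible representation of $G$ given by an irreducible representation $\rho$ of $\Gamma$ in degree $e$. The multiplicities $[M:v]$ form the \emph{character} of $M$. We put
$$\Ext^i(M,N):=\Ext^i_R(M,N)^G,\qquad [M,N]^i:=\dim\Ext^i(M,N),$$
and $\langle M,N\rangle:=\sum_i(-1)^i[M,N]^i$. For $i=0$ we write $\Hom(M,N)$ and $[M,N]$. By the standard resolution $R\otimes\Lambda^\bullet V\otimes M$ of $M$, these groups are the cohomology of
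\begin{equation}\label{eq:std}
\Hom_G(M,N)\xrightarrow{\ \partial\ }\Hom_G(V\otimes M,N)\longrightarrow\Hom_G(\Lambda^2V\otimes M,N).
\end{equation}

\begin{lemma}\label{lem:hom}
Let $M$ and $N$ be modules.
\begin{enumerate}[(1)]
\item $\langle M,N\rangle=\sum_v\kappa_v[N:v]$, where $\kappa_v=\sum_i(-1)^i[\Lambda^iV\otimes M:v]$. In particular, it depends only on the characters.
\item If $M$ and $N$ have finite length, then $[M,N]^i=[N,M\otimes\Lambda^2V]^{2-i}$.
\item If $M\subseteq R/gR$ for a semi-invariant $g\ne0$, then $\Ext^2_R(M,N)=0$ and $\Ext^1_R(M,N)=\Ext^1_R(M,R)\otimes_RN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the minimal free resolution of $M$ has terms $R\otimes\Tor_i^R(M,\C)$, and the Koszul complex computes these $\Tor$-groups. For (2), the two complexes \eqref{eq:std} are dual to each other. For (3) we argue as in \cite{Zhou}. The group $\Ext^2_R(M,N)$ lies between $\Ext^2_R(R/gR,N)=0$ and an $\Ext^3$-group, which also vanishes. So $\Ext^1_R(M,-)$ is right exact, which gives the last formula.
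\end{proof}

\subsection{Lifts in families}
In a \emph{family} of modules over a variety $S$, we require the graded pieces to be vector bundles of constant character, and the family to be constant in large degrees.

\begin{lemma}\label{lem:lift}
Let $0\to N_b\to E_b\to F_b\to0$ and $\pi_b:M_b\to F_b$, for $b\in S$, be families of exact sequences and of homomorphisms. Suppose that each $\pi_b$ lifts to $E_b$ and that $[M_b,N_b]$ is constant. Then the lifts form an affine bundle over $S$ of rank $[M_b,N_b]$. The hypotheses hold if $[M_b,N_b]^1=[M_b,N_b]^2=0$ for all $b$.
\end{lemma}

\begin{proof}
The $M_b$ have generators and relations in bounded degrees, so we may discard all higher degrees. Locally on $S$, choose a lift $\sigma_0$ which is only $G$-linear. For $\phi\in\Hom_G(M_b,N_b)$, the map $\sigma_0+\phi$ is $R$-linear if and only if $\partial\phi=-\partial\sigma_0$. The bundle map $\partial$ of \eqref{eq:std} has constant rank, so its kernel and image are subbundles. The section $\partial\sigma_0$ lies in the image pointwise, and hence is a section of the image, as $S$ is reduced. So the solutions form a torsor under $\ker\partial$. The last claim follows from Lemma \ref{lem:hom}(1).
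\end{proof}

\subsection{Lattices}
Choose a smallest $\Gamma$-orbit of lines through the origin of $\C^2$. It consists of $m=1,2,4,6,12$ lines in the five cases above. Let $f\in R_m$ be its equation. Put $A=R/fR$, and let $K\supset A$ be the ring of regular functions on $\{f=0\}\setminus\{0\}$.

The ring $K$ is a product of $m$ Laurent polynomial rings. So $\dim K_e=m$ for all $e\in\mathbb Z$, and a general linear form is a unit of $K$. Also $\dim A_e=\min(e+1,m)$ for $e\geqslant-1$. Since $G$ is transitive on the punctured curve,
\begin{equation}\label{eq:inv}
K^G=\C.
\end{equation}
Let $\tr:K\to K^G=\C$ be the equivariant projection. On $K_0=\C^m$ it is the average, so $\tr(ab)$ pairs $K_e$ perfectly with $K_{-e}$. We denote orthogonal complements by $\perp$.

\begin{defn}[Lattice]
A \emph{lattice} is a $G$-stable $A$-submodule $W\subset K$ with $W_e=0$ for $e\ll0$ and $W_e=K_e$ for $e\gg0$. We put
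$$W^{-1}:=\{a\in K\mid aW\subseteq A\}=\Hom_R(W,A),$$
and we write $W\prec W'$ if $1\in W'W^{-1}$.
\end{defn}

Note that $W\prec W'$ implies $W\subseteq W'$, and that $W\prec A$ is equivalent to $W\subseteq A$. The relation $W\prec W'$ persists if $W$ is made smaller.

\begin{lemma}\label{lem:delta}
There is a semi-invariant unit $\delta\in K_{m-2}$ such that, for all lattices,
$$W\prec W'\iff\delta W'\nsubseteq W .$$
\end{lemma}

\begin{proof}
Choose coordinates with $f=s^mF(t/s)$ and $F(x)=\prod_{i=1}^m(x-a_i)$. Put $\delta=s^{m-2}F'(t/s)$. Euler's identities $\sum_ia_i^k/F'(a_i)=0$, for $0\leqslant k\leqslant m-2$, give $\delta^{-1}A\subseteq A^\perp$. Equality holds because $\dim A_{e+m-2}+\dim A_{-e}=m$ for all $e$. In particular $\delta^{-1}$ spans the lowest degree of $A^\perp$, so it is semi-invariant.

Now $W^{-1}=(WA^\perp)^\perp=(\delta^{-1}W)^\perp$. By \eqref{eq:inv}, the $G$-stable space $W'W^{-1}$ fails to contain $1$ exactly when $\tr$ vanishes on it. This means $W'\subseteq\delta^{-1}W$.
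\end{proof}

\begin{lemma}\label{lem:mult}
Each $K_e$ is a multiplicity-free representation of $\Gamma$, unless $\Gamma$ is binary icosahedral and $e\equiv5\pmod{10}$. In that case $K_e\cong R_5\oplus R_5$.
\end{lemma}

\begin{proof}
The stabilizer $Z\subseteq\Gamma$ of one of the lines acts on its coordinate by a faithful character $\chi$, and $K_e$ is induced from $\chi^e$. So $\rho$ occurs in $K_e$ as often as $\chi^e$ occurs in $\rho|_Z$. The cyclic case is clear. In the dihedral case $Z$ has index two, so it cannot act by scalars on an irreducible representation of dimension two.

In the other cases $|Z|=2h$ with $h=3,4,5$. The weights $k,k-2,\dots,-k$ of $R_k$ are distinct modulo $2h$ if $k<h$. Up to Galois conjugation and twisting by characters, only three irreducible representations are not of this form. Two are the standard representations of the quotients $S_3$ (for $h=4$) and $A_5$ (for $h=5$). On these a generator of $Z$ acts as a transposition or a $5$-cycle, with distinct eigenvalues. The third is $R_5$ for $h=5$, where only the weights $\pm5$ coincide.
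\end{proof}

\section{Main Theorem}\label{sec:main}

For $I\in H$, let $\bar I\subseteq A$ be its image, which is a lattice. We have $I\cap fR=f\,(I:f)$, where $(I:f)=\{a\in R\mid fa\in I\}$. So the sequence $0\to fR\to R\to A\to0$ leads to the map
$$\Psi:\ I\longmapsto(W,J):=\big(\bar I,\,(I:f)\big).$$
It is a morphism on each locus where the characters of $W$ and $J$ are fixed.

\begin{theorem}\label{thm:step}
A pair $(W,J)$ lies in the image of $\Psi$ if and only if $W\prec\bar J$. For fixed characters of $W$ and $J$, the map $\Psi$ is an affine bundle of rank $\langle W,fR/fJ\rangle$ over its image.
\end{theorem}

To iterate this, define the \emph{rows} of $I$ to be the lattices $W_k=\overline{(I:f^k)}$ for $k\geqslant0$. The $f$-adic filtration of $R$ induces a filtration of $I$ whose quotients $f^kW_k$ are the rows, twisted by the characters of $f^k$. An \emph{admissible flag} is a sequence of lattices
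$$W_0\prec W_1\prec W_2\prec\cdots,\qquad W_k=A\ \text{ for }k\gg0 .$$
Its \emph{type} $c$ is the sequence of characters of the $W_k$. Let $\Flag_c$ be the variety of admissible flags of type $c$, and let $H_c\subset H$ be the locus of ideals whose rows have these characters.

\begin{theorem}\label{thm:flags}
The rows of every $I\in H$ form an admissible flag. For each type $c$, the resulting map $H_c\to\Flag_c$ is a composition of affine bundles. In particular it is surjective.
\end{theorem}

\begin{remark}\label{rem:order}
The type of $I$ carries the same information as the numbers
$$c_{k,v}:=[R/(I+f^kR):v]=\sum_{i<k}[f^i(A/W_i):v].$$
These are upper semicontinuous on $H$. Write $c\leqslant c'$ if $c_{k,v}\leqslant c'_{k,v}$ for all $k,v$. Then the closure of $H_c$ lies in $\bigcup_{c'\geqslant c}H_{c'}$. In colength $n$ there are finitely many types, and only $k\leqslant n$ matters.
\end{remark}

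Both theorems rest on the next lemma, which says that our extension remains generating after restriction to $W$.

\begin{lemma}\label{lem:gen}
Let $W\subseteq A$ be a lattice and $J\in H$. There is an equivariant isomorphism
$$\Ext^1_R(W,fR/fJ)\cong W^{-1}/\bar JW^{-1},$$
under which the restriction of $0\to fR/fJ\to R/fJ\to A\to0$ to $W$ corresponds to $1$. This class spans $\Ext^1(W,fR/fJ)$, and it vanishes if and only if $W\prec\bar J$.
\end{lemma}

\begin{proof}
We have $\Hom_R(W,R)=0$. The map $\Ext^1_R(W,fR)\to\Ext^1_R(W,R)$ is multiplication by $f$, which kills $W$. So the connecting map $W^{-1}=\Hom_R(W,A)\to\Ext^1_R(W,fR)$ is an isomorphism. It sends $1$ to the restriction of $0\to fR\to R\to A\to0$. Now tensor with $R/J$ and use Lemma \ref{lem:hom}(3). The invariants of the result are spanned by $1$, by \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:step} and \ref{thm:flags}]
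If $\Psi(I)=(W,J)$, then $I/fJ\to W$ is an isomorphism. Its inverse lifts the inclusion $W\subseteq A$ to $R/fJ$. Conversely, the image of any lift is $I/fJ$ for an ideal $I$ in the fibre over $(W,J)$. Both constructions work in families.

By Lemma \ref{lem:gen}, a lift exists exactly when $W\prec\bar J$, and then $[W,fR/fJ]^1=0$. This condition is open by Lemma \ref{lem:delta}. Also $[W,fR/fJ]^2=0$ by Lemma \ref{lem:hom}(3). So Lemma \ref{lem:lift} gives Theorem \ref{thm:step}. The rows of $J$ are $W_1,W_2,\dots$, and $W_0=A$ only for $I=R$. Theorem \ref{thm:flags} follows by induction on the number of rows different from $A$.
\end{proof}

\section{Application: Equivariant Hilbert Schemes}\label{sec:hilb}

We first pave the locus of homogeneous ideals.

\begin{proposition}\label{prop:easy}
If $\Gamma$ is not binary icosahedral, then the nonempty $H_c$ of colength $n$ form an affine paving of $\Hilb^n(\C^2)^G$. The cells of $H$ are indexed by the admissible flags.
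\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult}, a lattice is determined by its character. So each nonempty $\Flag_c$ is a point, and $H_c$ is an affine space by Theorem \ref{thm:flags}. Remark \ref{rem:order} provides the ordering.
\end{proof}

\begin{eg}
For cyclic $\Gamma$ we have $\delta=s^{-1}$. The condition $s^aA\prec s^bA$ means $a\geqslant b$, so admissible flags are partitions.

For the quaternion group take $f=st$. Then $\delta$ takes opposite values on the two axes. The lattices are the $K_{\geqslant e}$ and, for even $e$, the spaces $W_e^\pm=\C(s^e\pm t^e)\oplus K_{>e}$. Here $\prec$ is inclusion, except that $K_{\geqslant e}\not\prec K_{\geqslant e}$. Omitting the rows equal to $A$, the flags for which $R/I$ is the regular representation are
$$(W_4^+),\quad(W_2^+,W_2^+),\quad(W_2^-,W_2^-),\quad(K_{\geqslant4},K_{\geqslant1}),\quad(K_{\geqslant3},K_{\geqslant2}).$$
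They pave three points and a projective line. This is the fixed locus of $\C^*$ in the minimal resolution of the $D_4$ singularity.
\end{eg}

We pass to the whole Hilbert scheme by a standard argument.

\begin{lemma}\label{lem:BB}
Let $X$ be a smooth variety with an action of $\C^*$. Let $\pi$ be an equivariant projective morphism from $X$ to an affine variety which $\C^*$ contracts to a point $o$. If $X^{\C^*}$ has an affine paving, then so do $X$ and $\pi^{-1}(o)$.
\end{lemma}

\begin{proof}
The attracting sets of the fixed components partition $X$, and the repelling sets partition $\pi^{-1}(o)$. Both partitions can be ordered with closed initial unions. Locally over its fixed component, each piece is a product with a representation of $\C^*$ whose weights have one sign; see \cite{BB} and \cite[\S7]{N01}.

Over a cell, the coordinate ring of such a piece is therefore a positively graded algebra which is locally polynomial. Lifting its projective module of indecomposables identifies it with a symmetric algebra. So the preimage of the cell is a vector bundle over it.
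\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}(1), assuming Theorem \ref{thm:ico}]
The variety $X=\Hilb^n(\C^2)^\Gamma$ is smooth. Its fixed locus $X^{\C^*}=\Hilb^n(\C^2)^G$ is paved, by Proposition \ref{prop:easy} or Theorem \ref{thm:ico}. Apply Lemma \ref{lem:BB} to $X\to\Sym^n\C^2$. It paves $X$ and the fibre over $n[0]$.

Any nonempty fibre is a product, over representatives $x$ of the orbits in the support, of punctual Hilbert schemes invariant under the stabilizers $\Gamma_x$. Translation by $x$ commutes with $\Gamma_x$, so each factor is paved.
\end{proof}

\section{Affine paving for the icosahedral group}\label{sec:ico}

The remaining case is the following.

\begin{theorem}\label{thm:ico}
If $\Gamma$ is binary icosahedral, then $\Hilb^n(\C^2)^G$ has an affine paving.
\end{theorem}

Some lattices now move in a projective line, and each of the two neighbouring rows can remove a point from that line. We shall fill in the point removed by the later row, using ideals of a different type.

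Throughout this section $f$ and $\delta$ are $\Gamma$-invariant, of degrees $12$ and $10$. We have $K^\Gamma=\C[\delta^{\pm1}]$, and $\delta\notin A$ because $A\prec A$. The McKay graph is $\tilde E_8$, with branch vertex $\rho_0=R_5$. We write the vertices of an arm $p$ as $\rho^p_1,\dots,\rho^p_{n_p}$, starting next to $\rho_0$. The lengths $n_p$ are $1,2,5$, and the long arm ends in the trivial representation. All these representations are self-dual. The letter $d$ denotes an integer congruent to $5$ modulo $10$.

\subsection{Half lattices}
Write $K_d=\rho_0\otimes\C^2$, identifying the multiplicity spaces for different $d$ by powers of $\delta$. Let $\PP$ be the projective line of this $\C^2$. A \emph{half lattice} of degree $d$ with line $L\in\PP$ is a lattice whose part of degree $d$ is $\rho_0\otimes L$.

\begin{lemma}\label{lem:half}\
\begin{enumerate}[(1)]
\item For $1\leqslant i\leqslant n_p$, the representation $\rho^p_i$ occurs once in $K_{d\pm i}$, and it does not occur in $K_{d+e}$ for $|e|<i$.
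\item The arms can be identified with three distinct points of $\PP$ so that the following holds, with $n_L=0$ at all other points. The half lattices of degree $d$ with line $L$ are indexed by $0\leqslant\alpha,\beta\leqslant n_L$. The lattice $W=W(d,L;\alpha,\beta)$ is characterized by
$$W_{<d}\cong\bigoplus_{i=1}^{\alpha}(\rho^L_i,d-i),\qquad K_{>d}/W_{>d}\cong\bigoplus_{i=1}^{\beta}(\rho^L_i,d+i).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The space $K_{d+1}$ is a multiplicity-free quotient of $V\otimes K_d$ of dimension $12$. So it is $\bigoplus_p\rho_1^p\cong V\otimes\rho_0$, with summands of dimensions $3,4,5$. By duality the same holds for $K_{d-1}$. Each surjection $V\otimes K_d\to\rho^p_1$ is given by a nonzero linear form on $\C^2$. We identify the arm $p$ with its kernel.

The Koszul complexes $K_{e-1}\to V\otimes K_e\to K_{e+1}\to0$ are exact, since some linear form is a unit. Multiplying $\rho^p_1\subset K_{d-1}$ by $V$ gives $\rho_0\otimes L$ for some line $L$. The Koszul map embeds $\rho_1^p$ in the kernel of $V\otimes\rho_0\otimes L\to K_{d+1}$, so $L=p$. If two arms had the same point, a unit would embed a space of dimension at least $7$ into $\rho_0$. Hence the three points are distinct.

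Put $D=K_{\geqslant d}/R(\rho_0\otimes L)$. If $L$ is not an arm, then $D_{>d}=0$. If $L=p$, then $D_d=\rho_0$ and $D_{d+1}=\rho_1^p$. For $e>d$, the space $D_{e+1}$ is the cokernel of the Koszul map $D_{e-1}\to V\otimes D_e$, and this map is nonzero when $D_e\neq0$. By induction, $D_{d+i}=\rho^p_i$ for $i\leqslant n_p$, and $D$ vanishes in higher degrees. So $D$ is uniserial, which gives the possibilities for $W_{>d}$.

Applying this to $W^\perp$ gives the possibilities for $W_{<d}$. The arm is the same, by the previous paragraph. This proves (2).

Finally, $K_{d+e}$ is a quotient of $V^{\otimes(e-1)}\otimes K_{d+1}$ for $e\geqslant1$. Together with (2) and duality, this gives (1).
\end{proof}

We call $W(d,L):=W(d,L;0,0)$ a \emph{free} lattice. By Lemmas \ref{lem:mult} and \ref{lem:half}, every other lattice is determined by its character. Lemma \ref{lem:delta} gives
\begin{equation}\label{eq:linked}
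W(d,L;\alpha,\beta)\not\prec W(d-10,L';\alpha',\beta')\iff L'=L,\ \ \alpha'\leqslant\alpha,\ \ \beta'\geqslant\beta .
\end{equation}

\begin{eg}
Let $p\neq q$ be arms and $d\geqslant25$. The rows
$$W(d+10,q;1,0),\quad W(d,L),\quad W(d-10,p;0,1),\quad A,\quad\dots$$
are admissible exactly when $L\ne p,q$. For this type $\Flag_c\cong\C^*$, which has no affine paving.
\end{eg}

\subsection{Blocks and shapes}
Given $d$, an arm $p$ and integers $1\leqslant j\leqslant\beta_1\leqslant\dots\leqslant\beta_j\leqslant n_p$, put
$$C_i=W(d-10i,p;i-1,\beta_i),\qquad C_i'=W(d-10i,p;i,\beta_i)\qquad(1\leqslant i\leqslant j).$$

\begin{defn}[Block]\label{def:block}
A \emph{block} in an admissible flag is a run of rows $W_k,\dots,W_{k+j}$ of one of the forms
\begin{align*}
&W(d,L),\ C_1,\dots,C_j\quad\text{with }L\neq p &&\text{(generic block)},\\
&W(d,p;0,j),\ C_1',\dots,C_j' &&\text{(special block)},
\end{align*}
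such that $C_j'\prec W_{k+j+1}$. Its \emph{parameter} is the line of its first row.
\end{defn}

A sublattice of $C_j'$ which is not contained in $C_j$ is a half lattice with $\alpha=j$. So if $C_j\prec W'$, then
\begin{equation}\label{eq:next}
C_j'\not\prec W'\iff W'=W(d-10(j+1),p;j,\beta)\ \text{ for some }\beta\geqslant\beta_j .
\end{equation}
In particular, the positions of the blocks depend only on the type.

\begin{lemma}\label{lem:blocks}
Distinct blocks are disjoint. If a free row $W(d,L)$ is followed by $W(d-10,p;0,\beta)$ with $\beta>0$, then one of these two rows begins a block.
\end{lemma}

\begin{proof}
The first row determines the length of a special block. By \eqref{eq:next}, a generic block cannot be prolonged to a longer one. The first row of a block has $\alpha=0$, so a block starting inside another one must start at the row $C_1$ of a generic block. It would be special, with $\beta_1+1>j$ rows, which contradicts \eqref{eq:next}.

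For the second claim, take the longest run $C_1,\dots,C_j$ after the free row with $\beta=\beta_1\leqslant\dots\leqslant\beta_j$, without requiring $j\leqslant\beta$. If $j>\beta$, its first $\beta+1$ rows form a special block. Otherwise the free row begins a generic block, by maximality and \eqref{eq:next}.
\end{proof}

Cut an admissible flag into \emph{pieces}: its blocks and the remaining single rows. A piece is \emph{mobile} if it is a block or a free row, and it then has a parameter in $\PP$. The \emph{shape} of the flag is its list of pieces with the parameters forgotten. Thus a shape does not distinguish the generic and special blocks with the same $d,p,\beta_1,\dots,\beta_j$. For a shape $\tau$ that occurs, let $H_\tau\subset H$ be the set of ideals of that shape. It is a union of strata $H_c$.

\begin{lemma}\label{lem:base}
Let $\tau$ have $r$ mobile pieces. The parameters of the flags of shape $\tau$ form an open subset $S_\tau\subseteq\PP^r$ which has an affine paving.
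\end{lemma}

\begin{proof}
Let the \emph{top} of a piece be its first row. Let its \emph{bottom} be $C_j'$ for a block, and the row itself for a single row. We claim that a choice of parameters gives a flag of shape $\tau$ exactly when $W\prec W'$ for each bottom $W$ and the following top $W'$.

These conditions are necessary. They also make the flag admissible and the blocks of $\tau$ into blocks. A further block would consist of single rows of $\tau$. The lattice in \eqref{eq:next} has $\alpha>0$, so it is never the top of a mobile piece. Hence the further block would be present for all admissible parameters, which is absurd. This proves the claim.

Suppose that $W'$ is the top of a mobile piece, of degree $d-10$ and parameter $L'$. Then $\delta W'\subseteq K_{\geqslant d}$. If $W$ is zero in degree $d$, the condition always holds. If $W\supseteq K_d$, it never holds. If $W$ is a half lattice of degree $d$ with line $L$, it holds for all $L'\ne L$ by \eqref{eq:linked}. It fails for $L'=L$ when $W$ is free.

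Suppose that $W'$ is a single row which is not free. The condition can involve a parameter only if $W=W(d,L)$ is a single free row and $W'=W(d-10,p;0,\beta)$. Lemma \ref{lem:blocks} excludes this.

So each parameter is either unconstrained, or avoids one fixed point, or avoids the preceding parameter. The complement of the diagonal in $\PP^2=\PP\times\PP$ is an affine bundle over $\PP$. Hence $S_\tau$ is an iterated affine bundle over a product of projective and affine lines.
\end{proof}

\begin{lemma}\label{lem:order}
The shapes of colength $n$ can be ordered so that all initial unions of the $H_\tau$ are closed.
\end{lemma}

\begin{proof}
We attach three invariants to a type, each depending only on its shape. We then show that the triple increases lexicographically whenever $c\leqslant c'$ have different shapes. By Remark \ref{rem:order}, this suffices.

The first invariant is the sum of the $c_{k,v}$ with $k\leqslant n$ and $v$ of the form $(\rho_0,e)$. These numbers determine which rows are half lattices, and their degrees. For such a row $k$, write $L_k,\alpha_k,\beta_k$ for its data.

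A \emph{slot} $(k,i,p)$, with $1\leqslant i\leqslant n_p$, consists of half rows $k,\dots,k+i$ of degrees $d,d-10,\dots,d-10i$. Put $v=(\rho_i^p,12k+d+i)$. By Lemma \ref{lem:half}:
\begin{itemize}
\item $v$ occurs in $f^kW_k$ unless $L_k=p$ and $\beta_k\geqslant i$;
\item $v$ occurs in $f^{k+i}W_{k+i}$ exactly when $L_{k+i}=p$ and $\alpha_{k+i}\geqslant i$;
\item $v$ does not occur in $f^lK$ for $k<l<k+i$.
\end{itemize}
Call the numbers $c_{l,v}$ with $k<l\leqslant k+i$ \emph{inner}. Numbers that are inner for no slot are \emph{outer}. Passing from a generic to a special block moves $v$ from row $k$ to row $k+i$ in $j$ slots, so it preserves the outer numbers. Their sum, over $l\leqslant n$, is the second invariant.

The third invariant is a sequence $b$. Put $b_k=\beta_k$ if row $k$ is a half lattice that does not begin a special block, and $b_k=0$ otherwise. We compare two such sequences at the last index where they differ.

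Let $c\leqslant c'$ have the same first two invariants. Then they have the same slots and the same outer numbers. Two slots with the same $v$ share no row, because $12k+d$ increases along the rows of a slot. So $c'$ arises from $c$ by moving $v$ from row $k$ to row $k+i$ in some slots. In particular $\alpha_k'\geqslant\alpha_k$ and $\beta_k'\geqslant\beta_k$, and half rows which are not free keep their lines.

Suppose $b_k'<b_k$. Then row $k$ begins a special block in $c'$ but not in $c$, and $\alpha_k=0$. Let $p=L_k$ and $1\leqslant i\leqslant\beta_k$. The slot $(k,i,p)$ contains $v$ exactly once in $c'$, hence also in $c$. In $c$ it is not in row $k$. So $L_{k+i}=p$ and $i\leqslant\alpha_{k+i}\leqslant\alpha'_{k+i}=i$. As row $k$ does not begin a special block in $c$, we have $\beta_{k+i}<\beta_{k+i-1}$ for one of these $i$. Then
$$b'_{k+i}=\beta'_{k+i}\geqslant\beta'_{k+i-1}\geqslant\beta_{k+i-1}>\beta_{k+i}=b_{k+i}.$$
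So $k$ is not the last index where $b$ and $b'$ differ. This proves $b\leqslant b'$.

Suppose $b=b'$. By Lemma \ref{lem:base}, each of the two shapes contains a type without special blocks. These two types have the same outer numbers. They have $\beta_k=b_k$ in every half row, with the same line whenever $b_k>0$. This determines the inner numbers, so the two types, and hence the shapes, coincide.
\end{proof}

\subsection{Filling in the missing point}
Fix the data of a block, with $C_j'\subseteq A$. Let $\cN\subset H$ consist of the ideals whose rows are one of the two lists in Definition \ref{def:block}, followed by $A,A,\dots$. This is one shape, so it is locally closed. Let $\cJ$ be the locus of ideals with rows $C_1,\dots,C_j,A,\dots$. It is an affine space by Theorem \ref{thm:flags}.

\begin{proposition}\label{prop:fill}
There is an affine bundle $\cN\to\PP\times\cJ$ whose first component is the parameter of the block.
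\end{proposition}

\begin{proof}
Write $\rho_i=\rho_i^p$ and $v_i=(\rho_i,d+i)$ for $0\leqslant i\leqslant j$. Let $U\in\cN$ and $N=U/f^{j+1}R$. Degree $d+e$ of $N$ corresponds to degree $(d-10k)+(e-2k)$ of row $k$. So Lemma \ref{lem:half} gives the following facts.
\begin{enumerate}[(a)]
\item Each $v_i$ occurs once in $N$. It lies in row $0$ for a generic block, and in row $i$ for a special block.
\item $N_{<d}=0$, and $N$ does not contain $(\rho_{i+1},d+i-1)$ for $1\leqslant i\leqslant j$. So multiplication by $V$ can reach $v_i$ only from $v_{i-1}$.
\item $(\rho_j,d+j+2)$ does not occur in the rows $1,\dots,j$. For row $1$ this uses $\beta_1\geqslant j$.
\end{enumerate}
By (b), the isotypic components of $N$ other than $v_0,\dots,v_j$ form a submodule $U^-/f^{j+1}R$. The type of $U^-$ is constant on $\cN$. Hence $J=(U^-:f)\in\cJ$ depends regularly on $U$. Together with the parameter $L$, this defines the morphism. For $L\ne p$ we simply have $J=(U:f)$.

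\smallskip
\emph{Step 1: a family of modules.} Put
$$W=W(d,p;0,j),\qquad Y=K_{\geqslant d}/W,\qquad T=Y_{>d}.$$
The modules $Y$ and $T$ are uniserial, with factors $v_0,\dots,v_j$ and $v_1,\dots,v_j$ from the top down. Identify $Y_d$ with $\rho_0$ by a linear form $\lambda$ on $\C^2$ with kernel $p$. There is a homomorphism $Y\otimes\C^2\to K_{\geqslant d}/W_{>d}$ which is the identity in degree $d$ and $1\otimes\lambda$ in higher degrees. For $L\in\PP$, form the fibre product
$$M_L=(Y\otimes L)\times_{K_{\geqslant d}/W_{>d}}K_{\geqslant d}.$$
These extensions of $Y\otimes L$ by $W_{>d}$ form a family over $\PP$. As $d\geqslant15$, they come with maps $\pi_L:M_L\to K_{\geqslant d}\subset A$. For $L\neq p$, the map $\pi_L$ is an isomorphism onto $W(d,L)$. For $L=p$ it gives a nonsplit sequence
\begin{equation}\label{eq:Mp}
0\longrightarrow T\longrightarrow M_p\longrightarrow W\longrightarrow0 .
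\end{equation}
By (a) and (b), the space $\Hom_G(V\otimes W,T)$ is one-dimensional. So \eqref{eq:Mp} spans $\Ext^1(W,T)$.

\smallskip
\emph{Step 2: submodules of $B=fR/fJ$, for $J\in\cJ$.} Let $fJ'/fJ\subseteq B$ be a submodule with factors $v_1,\dots,v_i$, where $1\leqslant i\leqslant j$. The first $j$ rows of $J'$ contain the $C_k$ and have the same $\rho_0$-components. So they are half lattices with line $p$, and by Lemma \ref{lem:half} the factor $v_l$ can only be added to $C_l$. These rows are therefore $C_1',\dots,C_i',C_{i+1},\dots,C_j$. Since $C_i'\not\prec C_{i+1}$ by \eqref{eq:linked}, we get $i=j$.

It follows that every nonzero map $T\to B$ is injective. Also, in a submodule with factors $v_1,\dots,v_j$ no multiplication from $v_i$ to $v_{i+1}$ vanishes. So every such submodule is isomorphic to $T$.

\smallskip
\emph{Step 3: $[T,B]^1=[T,B]^2=0$ and $[T,B]\ne0$.} Put $T'=T\otimes\Lambda^2V$ and use Lemma \ref{lem:hom}(2). We have $[B,T']=0$, because $B$ is generated in degree $12<d$.

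The group $\Ext^1(B,T')$ is a quotient of $\Hom(fJ,T')$. The image of a nonzero map $fJ\to T'$ contains the socle $(\rho_j,d+j+2)$. By (c), such a map is nonzero on $f^{j+1}R$. So $T'$ contains the trivial representation in degree $12(j+1)$, which forces $j=5$ and $d=65$. But then $\delta\in C_5'\subseteq A$, a contradiction.

Thus $[T,B]=\langle T,B\rangle$ does not depend on $J$. By Theorem \ref{thm:flags}, some $U\in\cN$ has a special block. For the corresponding $J$, Step 2 gives $f(U:f)/fJ\cong T$. So $[T,B]\neq0$ for all $J$.

\smallskip
\emph{Step 4: $[M_L,B]^1=[M_L,B]^2=0$.} For $L\ne p$ this follows from $W(d,L)\prec C_1$, by Lemmas \ref{lem:gen} and \ref{lem:hom}(3). For $L=p$, the vanishing of $\Ext^2$ follows from \eqref{eq:Mp} and Step 3.

Choose an embedding $\iota:T\to B$. Its cokernel is $fR/fJ'$ with $\bar J'=C_1'$. Since $W\prec C_1'$, we have $[W,B/T]^1=0$. So $\Ext^1(W,B)$ is spanned by the pushout of \eqref{eq:Mp} along $\iota$. In other words, the first map in the exact sequence
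$$\Hom(T,B)\longrightarrow\Ext^1(W,B)\longrightarrow\Ext^1(M_p,B)\longrightarrow\Ext^1(T,B)=0$$
is onto. Hence $[M_p,B]^1=0$.

\smallskip
\emph{Step 5: lifts and ideals.} By Lemma \ref{lem:lift}, the lifts $\sigma:M_L\to R/fJ$ of $\pi_L$ form an affine bundle over $\PP\times\cJ$. We identify it with $\cN$ by $U/fJ=\sigma(M_L)$. For $L\neq p$ this is the correspondence of Theorem \ref{thm:step}.

Let $L=p$. Since $W\not\prec C_1$, the inclusion $W\subseteq A$ does not lift to $R/fJ$. So $\sigma|_T\neq0$. By Step 2, $\sigma$ is injective and $U$ has the rows of the special block. Conversely, for such $U$ the module $U/fJ$ is a nonsplit extension of $W$ by $T$. So it is the image of a lift, by Step 1.

For every $L$, the lift is inverse to the projection $U/fJ\to A$ on all isotypic components other than $v_1,\dots,v_j$. These remaining components of $M_L$ are generated by $v_0$. So $\sigma$ is determined by $U$, and depends regularly on it.
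\end{proof}

\subsection{Attaching the later rows}

\begin{lemma}\label{lem:attach}
Let $1\leqslant k\leqslant5$, and let $U,I'\in H$ with $f^k\in U$. Suppose that the row $W_{k-1}$ of $U$ satisfies $W_{k-1}\prec\bar I'$. Then there are ideals $I\in H$ with $I+f^kR=U$ and $(I:f^k)=I'$. Over any family of such pairs, these ideals form an affine bundle.
\end{lemma}

\begin{proof}
These ideals correspond to the lifts of $N=U/f^kR\subseteq R/f^kR$ to $R/f^kI'$. By Lemmas \ref{lem:hom}(3) and \ref{lem:lift}, it is enough to show $[f^iW_i,f^kR/f^kI']^1=0$ for $i<k$. For $i=k-1$ this is Lemma \ref{lem:gen}. For $i<k-1$, the same lemma presents the group as a subquotient of $K^\Gamma_{-12(k-1-i)}$. This is zero, since $1\leqslant k-1-i\leqslant4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ico}]
By Lemmas \ref{lem:base} and \ref{lem:order}, it suffices to show that $H_\tau\to S_\tau$ is a composition of affine bundles. This is clear for the shape of the unit ideal. Otherwise, let $\tau'$ be obtained by removing the first piece of $\tau$. By induction, it remains to treat
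$$H_\tau\longrightarrow S_\tau\times_{S_{\tau'}}H_{\tau'} .$$
If the first piece is a single row, Theorem \ref{thm:step} applies.

Suppose it is a block. The target is then $\PP\times H'$, where $H'=\{I'\in H_{\tau'}\mid C_j'\prec\bar I'\}$. Consider the morphisms
\begin{equation}\label{eq:two}
H_\tau\longrightarrow\cN\times H'\longrightarrow\PP\times\cJ\times H',
\end{equation}
where the first one is $I\mapsto(I+f^{j+1}R,\,(I:f^{j+1}))$. If $j\leqslant4$, both are affine bundles, by Lemma \ref{lem:attach} and Proposition \ref{prop:fill}. As $\cJ$ is an affine space, we are done in this case.

Let $j=5$. Then $C_5'\subseteq A$ contains the trivial representation in degree $d-55$. So $d=55$ or $d\geqslant75$. If $d=55$, then $C'_5=A$ and $H_\tau=\cN$. Assume $d\geqslant75$. We show that the composite \eqref{eq:two} is an affine bundle.

Keep the notation of Proposition \ref{prop:fill}. For $W(d,L)$, the only nonzero numbers $\kappa_v$ in Lemma \ref{lem:hom}(1) are $1$ at $(\rho_0,d)$ and $-1$ at $(\rho_0,d+2)$. For odd $e\not\equiv5\pmod{10}$, the representation $\rho_0$ occurs once in $K_e$. Counting row by row, we find that $\cN\to\PP\times\cJ$ has rank
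$$[B:(\rho_0,d)]-[B:(\rho_0,d+2)]=(1+1+1+1+2)-(1+1+1+1+1)=1 .$$
Multiplication by $\xi=f^5\delta^{-6}$ is a homomorphism $K_{\geqslant d}\to f^5A=f^5R/f^6R$. It induces a nonzero element of each $\Hom(M_L,B)$, because $C_5$ vanishes in degree $d-60$. So $\cN$ is a torsor under the trivial line bundle. It has a section, since $H^1(\PP\times\cJ,\mathcal O)=0$.

Let $U$ lie on this section, and put $N=U/f^6R$. The points in the same fibre of $\cN$ are given, without repetition, by the images of $1+a\xi:N\to R/f^6R$ for $a\in\C$. The kernel of $N/fN\to\bar U$ has finite length, so
$$\Hom(N,f^iA)=\Hom(\bar U,f^iA)\subseteq K^\Gamma_{-12i}.$$
This space is zero for $1\leqslant i\leqslant4$ and a line for $i=0,5$. So the maps $1+a\xi$ are all the lifts of $N\to A$ to $R/f^6R$. Consequently, the fibre of \eqref{eq:two} over $(L,J,I')$ is the set of lifts of $N\to A$ to $R/f^6I'$, and this identification works in families.

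We check the two hypotheses of Lemma \ref{lem:lift}. First, the fibre is nonempty. Indeed, Lemma \ref{lem:attach} attaches $I'$ to the five rows of $(U:f)$, and Theorem \ref{thm:step} then adds the row $\bar U$. Second, since a lift exists and $[N,A]=1$, we have
$$[N,fR/f^6I']=[N,R/f^6I']-1 .$$
As $f^6$ kills $N$, Lemma \ref{lem:hom}(3) gives $[N,R/f^6I']^1=[N,R]^1=-\langle N,R\rangle$. Therefore
$$[N,R/f^6I']=\langle N,R/f^6I'\rangle-\langle N,R\rangle,$$
which is constant. This completes the proof.
\end{proof}

\section{Application: Affine Quiver Varieties}\label{sec:quiver}

Let $Q$ be an affine quiver, and let $\Gamma\subset\SL_2(\C)$ correspond to it under the McKay correspondence. The \emph{extending vertices} are the one-dimensional representations of $\Gamma$. Diagram automorphisms permute them transitively. A parameter $\theta$ is \emph{generic} if it vanishes on no positive root $\leqslant\mathbf v$. For generic $\theta$ we use the following known facts.
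\begin{enumerate}[(i)]
\item The variety $\fM_\theta(\mathbf v,\mathbf w)$ is smooth, and depends only on the chamber of $\theta$. It is projective over the affine variety $\fM_0(\mathbf v,\mathbf w)$. The action of $\C^*$ scaling all arrows contracts the latter to a point, whose fibre is the \emph{core} \cite{N98,MO}.
\item Let $\mathbf w$ be one-dimensional at the trivial representation, and let $\theta$ lie in the fundamental chamber. Then $\fM_\theta(\mathbf v,\mathbf w)$ is, $\C^*$-equivariantly, the open and closed subset of $\bigsqcup_n\Hilb^n(\C^2)^\Gamma$ where $R/I$ has multiplicities $\mathbf v$ \cite{N99,Kuz}.
\item For $\sigma$ in the Weyl group, the reflection functors give $\C^*$-equivariant isomorphisms $\fM_\theta(\mathbf v,\mathbf w)\cong\fM_{\sigma\theta}(\mathbf v',\mathbf w)$ for a suitable $\mathbf v'$ \cite{Maf,N03}. Transposing all maps gives such an isomorphism from $\theta$ to $-\theta$.
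\item Write $\mathbf w=\sum_a\mathbf w^a$ with each $\mathbf w^a$ one-dimensional. The fixed locus of the corresponding framing torus is the disjoint union of the products $\prod_a\fM_\theta(\mathbf v^a,\mathbf w^a)$ with $\sum_a\mathbf v^a=\mathbf v$ \cite[Chapter 2]{MO}.
\item Every projective crepant resolution of $\Sym^n(\C^2/\Gamma)$ is isomorphic to some $\fM_\theta(\mathbf v,\mathbf w)$, with $\theta$ generic and $\mathbf w$ as in (ii) \cite{BC}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:intro}(2) and (3)]
Move $\theta$ within its chamber so that it vanishes on no root. Then $\theta$ or $-\theta$ is positive on the imaginary roots, and so is conjugate to a point of the fundamental chamber. By (ii) and (iii), each factor in (iv) is $\C^*$-equivariantly isomorphic to an open and closed subset of some $\Hilb^n(\C^2)^\Gamma$. Its $\C^*$-fixed locus is paved, by Proposition \ref{prop:easy} and Theorem \ref{thm:ico}.

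Hence the product of $\C^*$ and the framing torus has a paved fixed locus in $\fM_\theta(\mathbf v,\mathbf w)$. A general one-parameter subgroup with large first component has the same fixed locus and contracts $\fM_0(\mathbf v,\mathbf w)$. Lemma \ref{lem:BB} now gives (2).

By (v) and the above, a resolution $X$ as in (3) is isomorphic to a component of an equivariant Hilbert scheme. So it is paved. The resolution map is the affinization of $X$, and the Hilbert--Chow morphism is proper with affine target. By Stein factorization, the fibres of the former are connected components of fibres of the latter. They are paved by part (1).
\end{proof}

Our argument does not cover framings at the other vertices. There one has to consider submodules of $R\otimes\rho$ with $\dim\rho>1$. The space $K^G=\C$ in Lemma \ref{lem:gen} is then replaced by $\operatorname{End}_Z(\rho)$, where $Z$ is the stabilizer of a line. This has dimension at least $\dim\rho$, so the extension need not be generating. We do not know whether all these quiver varieties have affine pavings.

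\begin{thebibliography}{99}

\bibitem{BC} G.~Bellamy and A.~Craw, \emph{Birational geometry of symplectic quotient singularities}, Invent. Math. \textbf{222} (2020), 399--468.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. \textbf{379} (2021), 107544.

\bibitem{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{GNS} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i, \emph{Euler characteristics of Hilbert schemes of points on simple surface singularities}, Eur. J. Math. \textbf{4} (2018), 439--524.

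\bibitem{Iar} A.~Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem{Kuz} A.~Kuznetsov, \emph{Quiver varieties and Hilbert schemes}, Mosc. Math. J. \textbf{7} (2007), 673--697.

\bibitem{Maf} A.~Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 649--686.

\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem{N98} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem{N99} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

\bibitem{N01} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

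\bibitem{N03} H.~Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. \textbf{327} (2003), 671--721.

\bibitem{Zhou} X.~Zhou, \emph{Affine pavings of quiver flag varieties}, arXiv:2206.00444.

\end{thebibliography}
\end{document}
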